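\documentclass[reqno,11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem,geometry,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathsf{Graph}}
\newcommand{\Des}{\mathsf{Des}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\newterm}[1]{\textbf{#1}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{question}{Question}
\newtheorem*{repmain}{Theorem \ref{main}}
\newtheorem*{repvalues}{Theorem \ref{values}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*),itemsep=4pt,topsep=6pt}
\setlist[itemize]{label=$\triangleright$,itemsep=4pt,topsep=6pt}

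\title[Catalysis and Shannon's bound]{Catalysis and the attainment of Shannon's bound\\ on the zero-error capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	The oldest upper bound on the Shannon capacity $\Theta(G)$ of a graph is the fractional packing number $\alpha^*(G)$, which describes zero-error communication with feedback. A code of finite length can meet this bound only if the independence number $\alpha(G)$ meets it already. Here, we settle the corresponding asymptotic question by showing that $\Theta(G) = \alpha^*(G)$ does not imply $\alpha(G) = \alpha^*(G)$.

	Our approach is to cancel a catalyst in a preordered semiring of graphs, as suggested by Fritz's Vergleichsstellensatz. For every $m \ge 2$, we construct a vertex-transitive graph with $\Theta(G) = \alpha^*(G) = m$ and independence number polylogarithmic in $m$, and we determine the independence numbers of all its strong powers. The Shannon capacity is additive and multiplicative between such a graph and any other graph. We also show that a catalyst can attain Shannon's bound only when this bound is an integer.
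\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \newterm{Shannon capacity} of a finite graph $G$ is
\[
	\Theta(G) \coloneqq \lim_{k \to \infty} \alpha(G^k)^{1/k},
\]
where $\alpha$ is the independence number and $G^k$ the $k$-th strong power. It measures how much information can be sent without error through a channel with confusability graph $G$. When Shannon introduced it~\cite{shannon}, he also proved the bounds
\begin{equation}
	\label{sandwich}
	\alpha(G) \le \Theta(G) \le \alpha^*(G),
\end{equation}
where $\alpha^*$ is the fractional packing number. We refer to the second inequality as \newterm{Shannon's bound}. It has an operational meaning of its own. If $G$ is not complete, then $\log \alpha^*(G)$ is the zero-error capacity with feedback of the channel whose outputs are the maximal cliques of $G$~\cite{shannon}. It is also the zero-error capacity of that channel when assisted by no-signalling correlations~\cite{CLMW}. So $\Theta(G) = \alpha^*(G)$ says that neither resource increases the capacity.

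The obvious way for this to happen is $\alpha(G) = \alpha^*(G)$, as for perfect graphs. By work of Rosenfeld~\cite{rosenfeld} and Hales~\cite{hales}, this equation characterizes the graphs for which $\alpha(G \boxtimes Z) = \alpha(G)\,\alpha(Z)$ holds for all $Z$. Their work also gives
\begin{equation}
	\label{finite_length}
	\alpha(G^k) \le \alpha(G) \, \alpha^*(G)^{k-1} \qquad \forall k \ge 1.
\end{equation}
Hence no code of finite length can meet Shannon's bound unless a code of length one does. However, \eqref{finite_length} improves on $\alpha^*(G)^k$ by a constant factor only, and this factor is invisible in the limit. It therefore leaves the following open.

\begin{question}
	Does $\Theta(G) = \alpha^*(G)$ imply $\alpha(G) = \alpha^*(G)$?
\end{question}

As far as we know, this question has been neither answered nor recorded as a conjecture. Our main result answers it in the negative, with an almost exponential gap.

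\begin{repmain}
	For every integer $m \ge 2$, there is a vertex-transitive graph $G$ on $m^2$ vertices such that:
	\begin{enumerate}
		\item $\Theta(G) = \alpha^*(G) = m$.
		\item $\alpha(G) \le 576 \, (1 + \log_2 m)^6$.
		\item $\alpha(G^k) = \alpha(G) \, m^{k-1}$ for all $k \ge 1$.
	\end{enumerate}
\end{repmain}

Thus \eqref{finite_length} can be an equality for all $k$ at once while $\alpha(G) < \alpha^*(G)$. The first use of such a channel carries $O(\log\log m)$ bits, and every further use adds exactly $\log_2 m$ bits. Our smallest example has $25$ vertices, and its powers have independence numbers $4, 20, 100, 500, \ldots$ (Example~\ref{pentagon}).

The Shannon capacity is in general neither multiplicative~\cite{haemers} nor additive~\cite{alon}. Nevertheless our graphs satisfy
\[
	\Theta(G \boxtimes Z) = \Theta(G)\,\Theta(Z), \qquad \Theta(G + Z) = \Theta(G) + \Theta(Z)
\]
for every graph $Z$ (Corollary~\ref{universal}). In particular, the Rosenfeld--Hales characterization becomes false when $\alpha(G \boxtimes Z) = \alpha(G)\,\alpha(Z)$ is replaced by its analogue for $\Theta$.

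\subsection*{The role of catalysts}

Zuiddam~\cite{zuiddam} has used Strassen's theory~\cite{strassen} to express $\Theta$ in terms of monotone homomorphisms on a preordered semiring of graphs. Fritz~\cite{fritz} derives and generalizes Strassen's theorem by passing to the semifield of fractions. There, $x \le y$ means that $a x \le a y$ for some nonzero $a$, a \newterm{catalyst}. The idea that we take from his work is to treat this catalytic order as the primary one and to obtain statements on large powers from it.

This suits our question, since \eqref{finite_length} rules out every certificate based on a single power but does not rule out a catalyst. Of course the Vergleichsstellensatz supplies catalysts only for strict inequalities, while we need one at equality. The graphs that we construct are their own catalysts: with respect to a suitable preorder, they satisfy
\[
	G^2 \approx m \, G,
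\]
and so they are equivalent to the number $m$ in the semifield of fractions. Our second result describes the range of this mechanism, apart from two small values. The notion of catalytic attainment used in it is Definition~\ref{cat_defn}.

\begin{repvalues}
	If a graph $G$ with $\alpha(G) < \alpha^*(G)$ attains Shannon's bound catalytically, then $\alpha^*(G)$ is an integer and at least $3$. Every integer $m \ge 5$ occurs in this way.
\end{repvalues}

\subsection*{Relation to earlier work}

The closest precursor of our construction is the classical observation that the diagonal is independent in $H \boxtimes \overline{H}$, which underlies Lov\'asz's results on self-complementary graphs~\cite{lovasz}. Alon and Orlitsky~\cite{AO} combined it with Cayley graphs without large cliques or independent sets, and we borrow this choice of graphs from them. The diagonal is a code of length one. We replace the strong product by the disjunctive product, in which the diagonal is a clique instead. The capacity is then recovered by a code in which each symbol is sent in two consecutive channel uses, as in block Markov coding.

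Graphs whose capacity is not attained at any finite power go back to Guo and Watanabe~\cite{GW}, the standard example being the pentagon with an isolated vertex, which has $\Theta < \alpha^*$. Alon and Lubetzky~\cite{AL} have shown that the sequence $\alpha(G^k)^{1/k}$ can be very irregular. Capacities of other graph products have been studied by Simonyi~\cite{simonyi} and Zeiss~\cite{zeiss} for the categorical product, and by Sason~\cite{sason} for the lexicographic one. Comparing graphs through the numbers $\alpha(G \boxtimes Z)$, as our preorder does, is in the spirit of~\cite{rosenfeld,hales,ADRSW}.

\subsection*{Summary}

\begin{itemize}
	\item Section~\ref{graphs} recalls the strong product and fractional packings.
	\item Section~\ref{semiring} introduces the coding preorder and uses the Vergleichsstellensatz to describe $\Theta$ in terms of catalysts and of monotone homomorphisms.
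	\item Section~\ref{identity} defines descent graphs and proves the quadratic identity.
	\item Section~\ref{attain} derives the two main results.
	\item Section~\ref{consequences} gives some consequences and states what remains open.
\end{itemize}

\subsection*{Our conventions}

\begin{itemize}
	\item Graphs are finite and simple. We write $u \simeq v$ if the vertices $u$ and $v$ are equal or adjacent, and then call them \newterm{confusable}.
	\item $\overline{H}$ is the complement of $H$, while $\omega$ and $\chi$ denote the clique number and the chromatic number.
	\item A natural number $n$, when used as a graph, is the edgeless graph on $n$ vertices.
\end{itemize}

\section{Graphs, products and packings}
\label{graphs}

Everything in this section is standard. We write $G + H$ for the disjoint union. The \newterm{strong product} $G \boxtimes H$, abbreviated from now on to $GH$, has vertex set $V(G) \times V(H)$ and
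\[
	(g,h) \simeq (g',h') \quad \Longleftrightarrow \quad g \simeq g' \enspace \land \enspace h \simeq h'.
\]
We have $\alpha(G + H) = \alpha(G) + \alpha(H)$ and $\alpha(GH) \ge \alpha(G)\,\alpha(H)$.

\begin{defn}
	A \newterm{fractional packing} of $G$ is a function $w : V(G) \to \R_+$ with $\sum_{v \in K} w(v) \le 1$ for every clique $K$. The \newterm{fractional packing number} $\alpha^*(G)$ is the maximum of $\sum_v w(v)$ over all fractional packings.
\end{defn}

As the value of a linear program with integer data, $\alpha^*(G)$ is rational. Clearly $\alpha(G) \le \alpha^*(G) \le |V(G)|$, and $\alpha^*$ is additive under disjoint union.

\begin{lem}[\cite{rosenfeld,hales}]
	\label{rh}
	For all graphs $G$ and $Z$, we have $\alpha(GZ) \le \alpha^*(G)\,\alpha(Z)$.
\end{lem}

\begin{proof}
	We can assume $Z \neq 0$. Let $I$ be independent in $GZ$, and put $I_v \coloneqq \{z \mid (v,z) \in I\}$. If $K$ is a clique of $G$, then the sets $I_v$ for $v \in K$ are disjoint, and their union is independent in $Z$. Hence $v \mapsto |I_v| / \alpha(Z)$ is a fractional packing, and its total weight is $|I| / \alpha(Z)$.
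\end{proof}

Induction on $k$ now gives \eqref{finite_length}, and with it Shannon's bound.

\section{The preordered semiring of graphs}
\label{semiring}

\subsection*{The coding preorder}

The isomorphism classes of graphs form a commutative semiring $\Gr$ under disjoint union and strong product. Recall that a preorder on a semiring is a \newterm{semiring preorder} if $x \le y$ implies $x + a \le y + a$ and $xa \le ya$ for all $a$.

\begin{defn}
	The \newterm{coding preorder} on $\Gr$ is given by
	\[
		G \le H \quad :\Longleftrightarrow \quad \alpha(GZ) \le \alpha(HZ) \quad \forall Z \in \Gr.
	\]
	We write $G \approx H$ if both $G \le H$ and $H \le G$.
\end{defn}

This differs from the cohomomorphism preorder of~\cite{zuiddam}, which requires a map on vertices preserving non-confusability. All inequalities between graphs below refer to the coding preorder.

\begin{lem}
	\label{basics}
	The coding preorder is a semiring preorder, and for every graph $G$:
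	\begin{enumerate}
		\item\label{lower} $\alpha(G) \le G$.
		\item\label{upper} $qG \le p$ for all $p, q \in \N$ with $q \, \alpha^*(G) \le p$.
		\item\label{bounded} If $G \neq 0$, then $0 \le 1 \le G \le |V(G)|$.
	\end{enumerate}
\end{lem}

\begin{proof}
	Addition is monotone by $\alpha((G + K)Z) = \alpha(GZ) + \alpha(KZ)$. Multiplication by $K$ is monotone since we can substitute $KZ$ for $Z$. Item \ref{lower} is the supermultiplicativity of $\alpha$, item \ref{upper} is Lemma~\ref{rh}, and \ref{bounded} follows from these two.
\end{proof}

\subsection*{Capacity in terms of catalysts}

We use the following case of the Vergleichsstellensatz, in which the power universal element is $2$. A \newterm{monotone homomorphism} is a map preserving $0$, $1$, addition, multiplication and the preorder.

\begin{thm}[{\cite[Theorem~7.15]{fritz}}]
	\label{vss}
	Let $S$ be a commutative preordered semiring with $1 \ge 0$, such that every nonzero $s \in S$ satisfies $s \le \ell$ and $1 \le \ell s$ for some $\ell \in \N$. If $x, y \in S$ are nonzero and $\phi(x) < \phi(y)$ for all monotone homomorphisms $\phi : S \to \R_+$, then $ax \le ay$ for some nonzero $a \in S$.
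\end{thm}

This applies to $\Gr$ by Lemma~\ref{basics}. The first equation in the next statement is the analogue of Zuiddam's theorem~\cite{zuiddam} for the coding preorder.

\begin{prop}
	\label{duality}
	For every nonzero graph $G$,
	\[
		\Theta(G) \: = \: \inf_\phi \phi(G) \: = \: \sup \left\{ \frac{p}{q} \:\bigg|\: p \, C \le q \, G C \text{ for some } C \neq 0 \right\},
	\]
	where $\phi$ ranges over the monotone homomorphisms $\Gr \to \R_+$ and $p,q$ over the positive integers. Moreover, $\phi(G) \le \alpha^*(G)$ for all such $\phi$.
\end{prop}

\begin{proof}
	Applying $\phi$ to $\alpha(G^k) \le G^k$ shows $\Theta(G) \le \phi(G)$. If $p/q < \phi(G)$ for all $\phi$, then Theorem~\ref{vss} with $x = p$ and $y = qG$ produces a nonzero $C$ with $pC \le qGC$. So the infimum is at most the supremum.

	Now suppose that $pC \le qGC$ with $C \neq 0$. Then $p^k C \le q^k G^k C$ for all $k$ by induction, and therefore
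	\[
		p^k \alpha(C) \le q^k \alpha(G^k C) \le q^k \, |V(C)| \, \alpha(G^k).
	\]
	Taking $k$-th roots gives $p/q \le \Theta(G)$. The final claim follows from Lemma~\ref{basics}\ref{upper}.
\end{proof}

In particular, $\Theta(G) = \alpha^*(G)$ holds as soon as the value $\alpha^*(G)$ itself has a catalyst.

\begin{defn}
	\label{cat_defn}
	Let $G$ be a nonzero graph with $\alpha^*(G) = p/q$ in lowest terms. Then $G$ \newterm{attains Shannon's bound catalytically} if $p \, C \le q \, GC$ for some nonzero graph $C$.
\end{defn}

\section{A quadratic identity}
\label{identity}

Throughout this section, $H$ is a graph with vertex set $V$ of size $m \ge 1$. We encode it by the symmetric function
\[
	\sigma(v,v') \coloneqq \begin{cases}
		+1 & \text{if $v$ and $v'$ are adjacent}, \\
		\phantom{+}0 & \text{if } v = v', \\
		-1 & \text{otherwise}.
	\end{cases}
\]

\begin{defn}
	The \newterm{descent graph} $\Des(H)$ has vertex set $V \times V$ and
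	\[
		(x,y) \simeq (x',y') \quad :\Longleftrightarrow \quad \sigma(x,x') \ge \sigma(y,y').
	\]
\end{defn}

This relation is reflexive and symmetric, so it does define a graph. Two distinct vertices are adjacent if and only if $\sigma(x,x') = +1$ or $\sigma(y,y') = -1$. Thus $\Des(H)$ is the disjunctive product of $H$ and $\overline{H}$.

\begin{lem}
	\label{oneshot}
	We have $\alpha(\Des(H)) = \alpha(H)\,\omega(H)$.
\end{lem}

\begin{proof}
	Distinct elements $(x,y)$ and $(x',y')$ of an independent set satisfy $\sigma(x,x') < \sigma(y,y')$, and hence $\sigma(x,x') \le 0 \le \sigma(y,y')$. So the set is contained in $A \times K$ for some independent set $A$ and some clique $K$ of $H$. Conversely, distinct elements of such a product satisfy $\sigma(x,x') \le 0 \le \sigma(y,y')$ with at least one strict inequality, making the product independent.
\end{proof}

The next lemma is the central step. Its proof consists of splitting a letter $(x,y)$ into two letters $(x,v)$ and $(v,y)$, where the new symbol $v$ is arbitrary.

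\begin{lem}
	\label{split}
	The graph $G \coloneqq \Des(H)$ satisfies $m \, G \le G^2$.
\end{lem}

\begin{proof}
	Let $Z$ be a graph and $I$ an independent set in $GZ$. The set
	\[
		J \coloneqq \big\{ \big( (x,v), (v,y), z \big) \:\big|\: \big( (x,y), z \big) \in I, \: v \in V \big\}
	\]
	has $m \, |I|$ elements, so it is enough to show that $J$ is independent in $G^2 Z$.

	Suppose that two of its elements $((x,v),(v,y),z)$ and $((x',v'),(v',y'),z')$ are confusable. This means $z \simeq z'$ and
	\begin{equation}
		\label{chain}
		\sigma(x,x') \ge \sigma(v,v') \ge \sigma(y,y').
	\end{equation}
	Omitting the middle term shows that $((x,y),z)$ and $((x',y'),z')$ are confusable in $GZ$. Since both lie in $I$, they are equal. But then the outer terms of \eqref{chain} vanish, forcing $\sigma(v,v') = 0$ and hence $v = v'$. So the two elements of $J$ coincide.
\end{proof}

\begin{lem}
	\label{cover}
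	If $H$ is vertex-transitive, then so is $\Des(H)$, and $\alpha^*(\Des(H)) \le m$.
\end{lem}

\begin{proof}
	Automorphisms of $H$ preserve $\sigma$. Therefore $\Aut(H) \times \Aut(H)$ acts on $\Des(H)$ by automorphisms, and it does so transitively. For the same reason,
	\[
		K_\pi \coloneqq \{ (v, \pi(v)) \mid v \in V \}
	\]
	is a clique for every $\pi \in \Aut(H)$. By transitivity, each vertex $(x,y)$ lies in $K_\pi$ for exactly $|\Aut(H)|/m$ choices of $\pi$. Summing the constraints of these cliques on a fractional packing $w$ results in
	\[
		\frac{|\Aut(H)|}{m} \sum_{x,y} w(x,y) \le |\Aut(H)|. \qedhere
	\]
\end{proof}

\begin{prop}
	\label{quadratic}
	If $H$ is vertex-transitive, then $G \coloneqq \Des(H)$ satisfies
	\[
		G^2 \approx m \, G, \qquad \Theta(G) = \alpha^*(G) = m,
	\]
	as well as
	\[
		\alpha(G^k) = \alpha(H) \, \omega(H) \, m^{k-1} \qquad \forall k \ge 1.
	\]
\end{prop}

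\begin{proof}
	Lemmas~\ref{cover} and~\ref{basics}\ref{upper} give $G \le m$, and hence $G^2 \le mG$. The reverse inequality is Lemma~\ref{split}. That lemma also lets us use the catalyst $C \coloneqq G$ in Proposition~\ref{duality}, so that
	\[
		m \le \Theta(G) \le \alpha^*(G) \le m.
	\]
	Finally, induction gives $G^k \approx m^{k-1} G$. Taking $Z = 1$ in the definition of the preorder and using Lemma~\ref{oneshot} proves the last claim.
\end{proof}

\begin{rem}
	\label{explicit}
	Iterating the proof of Lemma~\ref{split} produces optimal codes explicitly. Fix a maximum independent set $A$ and a maximum clique $K$ of $H$. Then the words
	\[
		\big( (v_0,v_1), (v_1,v_2), \ldots, (v_{k-1},v_k) \big) \qquad \text{with} \qquad v_0 \in A, \quad v_k \in K
	\]
	form an independent set in $G^k$. Indeed for two confusable words, the sequence $\sigma(v_i,v'_i)$ is nonincreasing, starts at a value $\le 0$ and ends at a value $\ge 0$, so it vanishes identically.
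\end{rem}

\section{Attaining Shannon's bound}
\label{attain}

By Proposition~\ref{quadratic}, every vertex-transitive $H$ with $\alpha(H)\,\omega(H) < |V(H)|$ yields a negative answer to our question.

\begin{ex}
	\label{pentagon}
	The pentagon $C_5$ has $\alpha = \omega = 2$. Hence $P \coloneqq \Des(C_5)$ satisfies
	\[
		\alpha(P) = 4, \qquad \alpha(P^k) = 4 \cdot 5^{k-1}, \qquad \Theta(P) = \alpha^*(P) = 5.
	\]
	Since $C_5$ is self-complementary, $P$ is isomorphic to the complement of $C_5 \boxtimes C_5$. So its vertices are the squares of a toroidal $5 \times 5$ chessboard, and two squares can be told apart if and only if they are a king's move apart.
\end{ex}

\subsection*{Large gaps}

The next lemma is a weak form of a known estimate on random Cayley graphs, see~\cite{AO}. We include the short proof and do not optimize the exponent.

\begin{lem}
	\label{cayley}
	For $m \ge 2$ and $t \coloneqq \lceil 2 \log_2 m \rceil + 1$, there is a Cayley graph $H$ on $\Z/m\Z$ with $\alpha(H) < 3t^3$ and $\omega(H) < 3t^3$.
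\end{lem}

\begin{proof}
	Call $T \subseteq \Z/m\Z$ \emph{spread} if the classes $\{\pm(a - b)\}$ are distinct for distinct two-element subsets $\{a,b\} \subseteq T$. Suppose that $T$ is spread with $j < t$ elements. Then $T \cup \{y\}$ is a spread set of size $j + 1$, unless
	\[
		y = a + b - c \qquad \text{or} \qquad 2y = a + b
	\]
	for some $a,b,c \in T$. This excludes at most $j^3 + 2j^2 < 3t^3$ values of $y$. Hence every set of at least $3t^3$ elements contains a spread set of size $t$.

	Now put each class $\{\pm d\}$ with $d \neq 0$ into the connection set independently with probability $\frac{1}{2}$. A given spread set of size $t$ is then a clique or independent with probability
	\[
		2 \cdot 2^{-t(t-1)/2} \le 2 m^{-t}.
	\]
	There are at most $m^t / t!$ such sets, and $t \ge 3$. So with probability at least $\frac{2}{3}$, none of them is a clique or independent.
\end{proof}

\begin{thm}
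	\label{main}
	For every integer $m \ge 2$, there is a vertex-transitive graph $G$ on $m^2$ vertices such that:
	\begin{enumerate}
		\item\label{main_cap} $\Theta(G) = \alpha^*(G) = m$.
		\item\label{main_small} $\alpha(G) \le 576 \, (1 + \log_2 m)^6$.
		\item\label{main_powers} $\alpha(G^k) = \alpha(G) \, m^{k-1}$ for all $k \ge 1$.
	\end{enumerate}
\end{thm}

\begin{proof}
	Take $G \coloneqq \Des(H)$ with $H$ as in Lemma~\ref{cayley}. It is vertex-transitive by Lemma~\ref{cover}. Items \ref{main_cap} and \ref{main_powers} hold by Proposition~\ref{quadratic}. For \ref{main_small}, Lemma~\ref{oneshot} gives $\alpha(G) < 9t^6$, and we have $t \le 2(1 + \log_2 m)$.
\end{proof}

\begin{rem}
	\label{ramsey}
	In the presence of \ref{main_powers}, the bound \ref{main_small} is optimal up to the exponent and the constant. This follows from a standard Ramsey argument. Given an independent set in $G^2$, colour each pair of its elements by a coordinate in which they are not confusable. A monochromatic subset projects injectively onto an independent set of $G$. The Erd\H{o}s--Szekeres bound therefore gives $\alpha(G^2) < 4^{\alpha(G)}$, so that \ref{main_powers} forces $\alpha(G) > \frac{1}{2} \log_2 m$.
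\end{rem}

\subsection*{The possible values}

The fractional packing number is typically not an integer. This turns out to obstruct the existence of a catalyst.

\begin{thm}
	\label{values}
	If a graph $G$ with $\alpha(G) < \alpha^*(G)$ attains Shannon's bound catalytically, then $\alpha^*(G)$ is an integer and at least $3$. Every integer $m \ge 5$ occurs in this way.
\end{thm}

\begin{proof}
	Write $\alpha^*(G) = p/q$ in lowest terms, and let $C \neq 0$ satisfy $pC \le qGC$. Since also $qG \le p$ by Lemma~\ref{basics}\ref{upper}, we have $pC \approx qGC$. Induction gives $p^k C \approx q^k G^k C$, and in particular
	\[
		p^k \, \alpha(C) = q^k \, \alpha(G^k C) \qquad \forall k \ge 1.
	\]
	Thus every power of $q$ divides the positive integer $\alpha(C)$, and so $q = 1$. A complete graph has $\alpha = \alpha^* = 1$, so $G$ is not complete. Hence $p > \alpha(G) \ge 2$.

	For $m \ge 5$, take $G \coloneqq P + (m - 5)$ with $P$ from Example~\ref{pentagon}. Then $\alpha(G) = m - 1$ and $\alpha^*(G) = m$, and $P$ is a catalyst because
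	\[
		GP = P^2 + (m-5) P \approx 5P + (m-5)P = mP. \qedhere
	\]
\end{proof}

\begin{ex}
	\label{petersen}
	The complement of the Petersen graph is vertex-transitive with $10$ vertices and clique number $4$, so it has $\alpha^* = \frac{5}{2}$. It therefore does not attain Shannon's bound catalytically. This does not show that its capacity is less than $\frac{5}{2}$, since the supremum in Proposition~\ref{duality} need not be attained.
\end{ex}

\section{Consequences and open problems}
\label{consequences}

\subsection*{Additivity and multiplicativity}

As far as the capacity is concerned, a graph which attains Shannon's bound behaves like a number.

\begin{cor}
	\label{universal}
	Let $G$ be a nonzero graph with $\Theta(G) = \alpha^*(G)$, such as the descent graph of a vertex-transitive graph. Then for every graph $Z$,
	\[
		\Theta(GZ) = \Theta(G)\,\Theta(Z), \qquad \Theta(G + Z) = \Theta(G) + \Theta(Z).
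	\]
\end{cor}

\begin{proof}
	This is trivial for $Z = 0$. Otherwise, Proposition~\ref{duality} shows $\phi(G) = \Theta(G)$ for every monotone homomorphism $\phi$. Hence $\phi(GZ) = \Theta(G)\,\phi(Z)$ and $\phi(G + Z) = \Theta(G) + \phi(Z)$, and it remains to take the infimum over $\phi$.
\end{proof}

\subsection*{Source coding with side information}

The chromatic numbers $\chi(G^k)$ govern zero-error source coding with side information at the receiver, and $\lim_k \frac{1}{k} \log \chi(G^k)$ is the \newterm{Witsenhausen rate}~\cite{witsenhausen}. It is trivially at least $\log \omega(G)$. Our graphs attain this bound too, although their chromatic number is almost the square of their clique number.

\begin{cor}
	The graphs constructed in the proof of Theorem~\ref{main} satisfy $\omega(G) = m$ and $\chi(G) \ge m^2 / \alpha(G)$, while
	\[
		m^k \le \chi(G^k) \le m^{k+1} \qquad \forall k \ge 1.
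	\]
\end{cor}

\begin{proof}
	The bound on $\chi(G)$ holds for every graph on $m^2$ vertices. Since $H$ is a Cayley graph, the translations of $(\Z/m\Z)^{2k}$ are automorphisms of $G^k$. The words
	\[
		\big( (0,v_1), (v_1,v_2), \ldots, (v_{k-1},0) \big)
	\]
	form a subgroup of order $m^{k-1}$, which is independent by the argument of Remark~\ref{explicit}. Its cosets give a colouring with $m^{k+1}$ colours. Hence $\omega(G)^k \le \chi(G^k) \le m^{k+1}$ for all $k$, and so $\omega(G) \le m$. Equality holds because the diagonal is a clique.
\end{proof}

\subsection*{What remains open}

Our results do not classify the graphs with $\Theta(G) = \alpha^*(G)$. We have not been able to decide the following.

\begin{prob}
	Consider the graphs with $\alpha(G) < \Theta(G) = \alpha^*(G)$.
	\begin{enumerate}
		\item Can the common value $\Theta(G) = \alpha^*(G)$ be $3$ or $4$?
		\item Can it fail to be an integer, for instance in Example~\ref{petersen}?
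		\item Can it be arbitrarily large while $\alpha(G)$ stays bounded?
	\end{enumerate}
\end{prob}

By Theorem~\ref{values}, a positive answer to the second question cannot come from a single catalyst. By Remark~\ref{ramsey}, a positive answer to the third cannot come from graphs that are their own catalysts.

\end{document}
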